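\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dL}{\textsf{dL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\normi}[1]{\lVert#1\rVert_\infty}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\Fold}{\mathsf{Fold}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\id}{\mathrm{id}}

\title{Incompleteness of Linear Differential Equations\\ on Compact Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

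\begin{document}
\maketitle

\begin{abstract}
This article proves that the open safety properties of a single \emph{linear} differential equation have no sound and complete effective axiomatization once the bound on time is replaced by a bound on space. All data are rational, all sets are convex, and there are no inputs or discrete transitions. The failure occurs in two independent ways.
First, for one fixed stable equation, one fixed \emph{line segment} of initial states and one fixed polytope as evolution domain, it is undecidable whether the flow remains in a given open half-space. Under Schanuel's conjecture, replacing the segment by a point would prove the Continuous Skolem Problem undecidable.
Second, a safety margin does not help. For one fixed linear equation confined to the unit cube, the reachable sets of polytopes encode all effectively open sets. These reachable sets \emph{cannot be approximated} by any algorithm, and the optimal bound on a coordinate can be a noncomputable real number.
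\end{abstract}

\section{Introduction}
Linear ordinary differential equations (ODEs) are the basic model of continuous behavior in the verification of cyber-physical systems. Their safety is established either numerically, by enclosing the reachable states \cite{spaceex}, or deductively, for example in differential dynamic logic (\dL) \cite{platzer08}. Both approaches address the formula
\begin{equation}\label{eq:safe}
C(x)\rightarrow[x'=Ax\,\&\,Q(x)]\,O(x).
\end{equation}
It says that solutions starting in $C$ satisfy $O$ for as long as they remain in the evolution domain $Q$. This is the safety problem for a hybrid automaton with one location and no jumps.

On bounded time horizons the problem is well understood. When $C$ is compact and $O$ is open, \dL{} is complete even for polynomial ODEs \cite{pq25}, and closed evolution domains may be added \cite{pq26}. Qian and Platzer \cite{qp26} recently showed that for linear ODEs with domain $t\le T$, the linear fragment of \dL{} suffices. These results leave three questions open.
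\begin{enumerate}
\item A mode of a hybrid system often ends when the state leaves a region, and not at a prescribed time. Is there a complete axiomatization when the compact time interval is replaced by a compact region of space?
\item The known obstacles for a single linear ODE on unbounded time are relative ones: the Continuous Skolem Problem is open, and deciding it would require progress in number theory \cite{bell,chonev}. Is safety actually undecidable?
\item If exact questions are too hard, can reachable sets still be approximated, so that systems with a generous safety margin can always be certified?
\end{enumerate}

This article settles all three questions for formulas of the form \eqref{eq:safe}, without any unproved hypothesis. Theorem~\ref{thm:segment} shows that validity is undecidable when $A$ is a fixed stable matrix, $C$ is a fixed line segment, $Q$ is a fixed polytope, and the only input is the half-space $O$. The valid instances are not even recursively enumerable, so no effective extension of \dL{} by sound axioms proves them all. Theorem~\ref{thm:universal} shows that a fixed linear ODE in the cube $\normi{x}\le1$ can draw every effectively open set, with a polytope of initial states as its program. In particular, no algorithm distinguishes systems in which a coordinate never exceeds $\frac1{100}$ from systems in which it reaches $1$.

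Both proofs start from Hilbert's tenth problem, and both have to overcome convexity. The initial states that survive until time $t$ form a convex set, so the domain cannot simply demand that some coordinates be integers. A segment has no room for such coordinates anyway. The candidate solution is therefore stored in the \emph{time} of the safety violation. In the first proof it is read from the phases of oscillators, with the help of units in a number field. In the second proof it is unpacked by linear inequalities, in a way that tolerates a bounded uncertainty about that time.

Both constructions use the evolution domain in an essential way. The Continuous Skolem Problem itself, which has one initial state and no domain, is not resolved here.

\section{Differential Dynamic Logic}
Only a small part of \dL{} is needed. Full accounts are given in \cite{platzer08,pt20}.

\subsection{Syntax and Semantics}
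A \emph{polyhedron} is defined by a finite conjunction of non-strict affine inequalities with rational coefficients, and a \emph{polytope} is a bounded polyhedron. Formulas of linear real arithmetic are identified with the sets they define. For $A\in\Q^{n\times n}$ and $C,Q\subseteq\R^n$, put
\[
\Reach(A,C,Q)=\{e^{At}x \mid x\in C,\ t\ge0,\ e^{As}x\in Q\text{ for all }s\in[0,t]\}.
\]
Formula \eqref{eq:safe} is \emph{valid} if and only if $\Reach(A,C,Q)\subseteq O$. The formulas studied here differ from the safety formulas of \cite{qp26} only in that a polytope $Q$ takes the place of $t\le T$. The matrix $A$ is \emph{stable} if all of its eigenvalues have negative real part.

\subsection{Proof Calculus}
A calculus is \emph{sound} if it proves only valid formulas, and \emph{effective} if its theorems are recursively enumerable (r.e.). The calculi in \cite{platzer08,pt20,pq25,pq26,qp26} have both properties, and nothing else about them will be used. The source of incompleteness is the following classical result.

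\begin{theorem}[Davis, Putnam, Robinson, Matiyasevich \cite{mat}]\label{thm:dprm}
For every r.e.\ set $W\subseteq\N^j$ there is an integer polynomial $P$ such that $a\in W$ if and only if $P(a,z)=0$ for some tuple $z$ of natural numbers.
\end{theorem}

Two standard reformulations are convenient.
\begin{itemize}
\item[(D1)] There are $k,\ell\ge1$ and a computable sequence of polynomials $P_e\in\Z[X_1,\dots,X_k]$ of degree at most $\ell$ such that the $e$-th Turing machine halts if and only if $P_e(z_1^2,\dots,z_k^2)=0$ for some $z\in\Z^k$. To see this, write each unknown as a sum of four squares.
\item[(D2)] Every r.e.\ subset of $\N^j$ is the projection onto the first $j$ coordinates of the solution set in $\N^k$, for some $k$, of finitely many integer equations that are affine in $z_1,\dots,z_k,z_1^2,\dots,z_k^2$. To see this, move negative terms to the other side of the equation, give every subterm a new unknown, and use $2ab=(a+b)^2-a^2-b^2$.
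\end{itemize}

\section{Linear Incompleteness}\label{sec:segment}
This section shows that a single uncertain parameter in the initial state makes open safety undecidable.

\begin{theorem}[Undecidability of Open Safety]\label{thm:segment}
There are a stable matrix $A\in\Q^{n\times n}$, a line segment $C$ with rational endpoints, a polytope $Q$ and a computable sequence of vectors $c_e\in\Q^n$ such that
\[
C(x)\rightarrow[x'=Ax\,\&\,Q(x)]\;c_e^Tx>0
\]
is valid if and only if the $e$-th Turing machine does not halt.
\end{theorem}

The non-halting machines do not form an r.e.\ set, which gives the following consequence.

\begin{corollary}[Incompleteness of Open Safety]
For every sound effective calculus, some formula in Theorem~\ref{thm:segment} is valid and unprovable.
\end{corollary}

Intuitively, the proof works as follows. Take oscillators whose frequencies form a basis of a number field. When all of them have nearly completed a whole number of turns, their small phase errors reveal the conjugates of an element $\xi$ of a lattice in that field. Dividing $\xi$ by a unit $v$ of about the same size gives a lattice point $\eta=\xi/v$ of moderate size. Its integer coordinates serve as the Diophantine unknowns. To compute them one also needs the conjugates of $v$, which the phases do not reveal. The domain supplies this information: it certifies that the current time is close to a unit whose other conjugates are all nearly equal, and hence known.

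Fix $k,\ell$ as in (D1) and $r\ge3$ with $d:=2^r\ge k+6$. Let $\mathcal D$ be the set of the $d$ squarefree products of the first $r$ primes, including $1$. The field generated by their square roots has $d$ automorphisms $\sigma$, with $\sigma(\sqrt D)=\chi_D(\sigma)\sqrt D$, where the $\chi_D$ are the characters of the Galois group. Put
\[
L=\bigoplus_{D\in\mathcal D}\frac{1}{\sqrt D}\,\Z .
\]
This group is closed under multiplication by each $\sqrt D$. Write $\zeta_D\in\Z/\sqrt D$ for the components of $\zeta\in L$. Orthogonality of characters gives
\begin{equation}\label{eq:orth}
\zeta=\sum_D\zeta_D,\qquad \zeta_D=\frac1d\sum_\sigma\chi_D(\sigma)\sigma(\zeta),\qquad \sum_D\chi_D(\sigma)=0\quad(\sigma\ne\id).
\end{equation}
For each $D\neq1$, Pell's equation provides a unit $\nu_D>1$ of norm $1$ in $\Z[\sqrt D]$. Thus $\sigma(\nu_D)=\nu_D^{\chi_D(\sigma)}$ and $\nu_DL=L$. Write
\[
\beta_D:=\nu_D^{\,d-1}=a_D+\sqrt{\Delta_D},\qquad \Delta_D=a_D^2-1,
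\]
where $a_D\ge3$ is an integer. Unless stated otherwise, the constants in $O(\cdot)$ and $\asymp$, and the meaning of ``sufficiently large'', depend only on these fixed data.

The first lemma says that two oscillators and a clock can recognize a geometric progression of times. Its proof is in Appendix~\ref{app:proofs}.

\begin{lemma}[Pell Times]\label{lem:pell}
Let $a\ge3$ be an integer, $\Delta=a^2-1$ and $\beta=a+\sqrt\Delta$. For a suitable rational $c>0$, the function
$w(s)=cs^2\bigl(2-\cos s-\cos(s/\sqrt\Delta)\bigr)$
has the following properties.
\begin{enumerate}
\item Every sufficiently large $s$ with $w(s)\le3\sqrt\Delta$ satisfies $|s-\pi\beta^j|\le1$ for some $j\in\N$.
\item For every sufficiently large $j$ there is an $s$ with $|s-\pi\beta^j|\le1$ and $w(s)=\sqrt\Delta$.
\end{enumerate}
\end{lemma}

Let $w_D$ be this function for $a=a_D$. The initial segment will be parametrized by $\lambda\in[0,1]$, and at time $s$ the domain will express
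\[
\Dom(s,\lambda)\ \equiv\ \lambda s\le1\ \land\bigwedge_{D\ne1}\lambda s\le R_D(s),
\qquad R_D:=a_D-\frac{2\Delta_Dw_D}{w_D^2+\Delta_D}.
\]
No trajectory survives beyond time $1/\lambda$. The next lemma describes those that come close.

\begin{lemma}[Logarithmic Clock]\label{lem:clock}
The following hold for all sufficiently large $t$ and all $\gamma\in[0,\frac12]$.
\begin{enumerate}
\item If $\lambda t=1-\gamma$ and $\Dom(s,\lambda)$ holds for all $s\in[0,t]$, then there are integers $n_D$ with $|\pi\beta_D^{n_D}/t-1|=O(\gamma+1/t)$ for all $D\ne1$.
\item If integers $n_D$ satisfy $t+1<\pi\beta_D^{n_D}\le(1+\gamma)t$ for all $D\ne1$, then there is $\lambda\in[0,1]$ such that $\Dom(s,\lambda)$ holds for all $s\in[0,t]$ and $1-\lambda t=O(\gamma+1/t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $D$ and omit it from the notation. Since $1/\beta=a-\sqrt\Delta$,
\[
R=\frac1\beta+\sqrt\Delta\,\frac{(w-\sqrt\Delta)^2}{w^2+\Delta}.
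\]
Hence $R\ge1/\beta$, with equality when $w=\sqrt\Delta$. When $w\ge3\sqrt\Delta$, we have $R\ge a-\frac35\sqrt\Delta\ge1$.

For (1), let $j$ be the largest integer with $\pi\beta^j+1\le t$. Lemma~\ref{lem:pell} gives a time $s\in[\pi\beta^j-1,t]$ at which the domain requires $\lambda s\le1/\beta$. Therefore
\[
t-1<\pi\beta^{j+1}\le\beta s+\beta\le\frac{t}{1-\gamma}+\beta,
\]
and $n_D=j+1$ is as required.

For (2), put $1/\lambda=(1+\gamma)t+\max_D\beta_D$. Then $\lambda s\le1$ on $[0,t]$, which settles all times with $w(s)\ge3\sqrt\Delta$. By Lemma~\ref{lem:pell}, every other $s\le t$ is either bounded by a constant or within distance $1$ of some $\pi\beta^j$. In the latter case $j<n_D$, because $t+1<\pi\beta^{n_D}$, and so $\beta s\le\pi\beta^{n_D}+\beta$. In both cases $\beta s\le1/\lambda$ for large $t$. Thus $\lambda s\le1/\beta\le R(s)$.
\end{proof}

At the times singled out by the clock, integers can be read from oscillators. Let $S_D(t)=\sin(\sqrt D\,t)/\sqrt D$. For $t>0$, let $\xi(t)\in L$ be an element whose component $\xi_D$ is a point of $\Z/\sqrt D$ nearest to $t/2\pi$, for each $D$. Define
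\[
\theta_D=t-2\pi\xi_D,\qquad \tau=(t/\pi)^{1/(d-1)},\qquad B=1+\tau\max_D|\theta_D|,\qquad y_D=\frac{\tau}{2\pi}(S_2-S_D).
\]
Note that $\sqrt D\,\theta_D\in[-\pi,\pi]$ is congruent to $\sqrt D\,t$ modulo $2\pi$.

\begin{lemma}[Reading Integers]\label{lem:read}
Let $t\ge\pi$, and let $n_D$ be integers with $|\pi\beta_D^{n_D}/t-1|\le\gamma\le\frac12$ for all $D\ne1$. Put $v=\prod_{D\ne1}\nu_D^{n_D}$. Then $\eta=\xi(t)/v$ belongs to $L$ and satisfies
\[
\eta=\frac d2+O(\gamma+1/t),\qquad \eta_D-\eta_2=y_D+O(\gamma B+B^3/\tau^2)\quad(D\in\mathcal D).
\]
\end{lemma}

\begin{proof}
We have $\eta\in L$ because $vL=L$. The hypothesis gives $\nu_D^{\pm n_D}=\tau^{\pm1}(1+O(\gamma))$. For $\sigma\ne\id$ we have $\sum_{D\ne1}\chi_D(\sigma)=-1$, so
\[
1/v=(\pi/t)(1+O(\gamma)),\qquad 1/\sigma(v)=\tau(1+O(\gamma)).
\]
Since $\xi=dt/2\pi+O(1)$, the first claim follows. For $\sigma\ne\id$, equation \eqref{eq:orth} gives $\sigma(\xi)=-\frac1{2\pi}\sum_D\chi_D(\sigma)\theta_D=O(B/\tau)$. Hence $\sigma(\eta)=\tau\sigma(\xi)+O(\gamma B)$. When two components are subtracted in \eqref{eq:orth}, the term $\sigma=\id$ cancels. Therefore
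\[
\eta_D-\eta_2=\tau(\xi_D-\xi_2)+O(\gamma B)=\frac\tau{2\pi}(\theta_2-\theta_D)+O(\gamma B).
\]
Finally, $S_D=\theta_D+O(|\theta_D|^3)$ and $\tau|\theta_D|^3\le B^3/\tau^2$.
\end{proof}

Only elements $\eta$ close to $d/2$ can be read in this way. Four spare components suffice to arrange this, at a cost that is small compared with the accuracy gained.

\begin{lemma}[Padding]\label{lem:pad}
Let $\eta^0\in L$. For every sufficiently small $\gamma>0$ there is $\eta\in L$ such that $\eta_D=\eta^0_D$ for $D\notin\{5,10,15,30\}$,
\[
1-2\gamma\le 2\eta/d\le1-\gamma,\qquad\text{and}\qquad\sigma(\eta)=O(\gamma^{-1/3})\text{ for all }\sigma .
\]
The implied constant may depend on $\eta^0$.
\end{lemma}

\begin{proof}
Let $L_0=\Z+\Z/\sqrt2+\Z/\sqrt3+\Z/\sqrt6$. The four embeddings of $\Q(\sqrt2,\sqrt3)$, the identity first, map $L_0$ onto a full lattice in $\R^4$. Given $T\ge1$, take a power of each of $\nu_2,\nu_3,\nu_6$ that is $\asymp1/T$, and let $u$ be their product. Then $u\asymp T^{-3}$. Each of the other three embeddings inverts exactly two of the factors, so it sends $u$ to a number $\asymp T$.

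Put $b=\frac d2(1-\frac32\gamma)-\eta^0$. Choose $\zeta\in L_0$ whose image in $\R^4$ is within $O(1)$ of $(\sqrt5\,b/u,0,0,0)$. Then $u\zeta/\sqrt5$ is an element of $L$ supported on $\{5,10,15,30\}$. It equals $b+O(T^{-3})$, and all its conjugates are $O(T)$. Take $T$ to be a large constant multiple of $\gamma^{-1/3}$, and put $\eta=\eta^0+u\zeta/\sqrt5$.
\end{proof}

It remains to express the reading and the Diophantine equation by one inequality that mentions neither $\pi$ nor $\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:segment}]
Let $P=P_e$, and let $\norm P$ be one plus the sum of the absolute values of its coefficients. Fix distinct $D_1,\dots,D_k\in\mathcal D\setminus\{1,2,5,10,15,30\}$. Define a form of degree $2\ell$ in variables $(Y_D)_{D\in\mathcal D}$ by
\[
\widehat P(Y)=Y_1^{2\ell}\,P\bigl(D_1Y_{D_1}^2/Y_1^2,\dots,D_kY_{D_k}^2/Y_1^2\bigr).
\]
If $\eta\in L$ has $\eta_1=1$, then $\widehat P((\eta_D)_D)=P(z_1^2,\dots,z_k^2)$ for the integers $z_j=\sqrt{D_j}\,\eta_{D_j}$.

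Fix a rational $\kappa$ such that $\kappa_0:=\pi(2\pi)^{d-1}/\kappa\in[0.99,1.01]$. Define the following functions of $t$:
\begin{gather*}
\rho=\frac{t\,(S_2-S_1)^{d-2}}{\kappa},\qquad Y_D=\rho\,(S_2-S_D),\\
Z=1+\rho^2\sum_D\bigl(1-\cos(\sqrt D\,t)\bigr),\qquad V=\Bigl(1+\sum_{j=1}^kY_{D_j}^2\Bigr)^{\ell}.
\end{gather*}
For a sufficiently large integer $\Gamma$, independent of $e$, put
\begin{align*}
H(t,\lambda)={}&100\Bigl((Y_1-1)^2+\bigl(\tfrac1d\textstyle\sum_DY_D-\tfrac12\bigr)^2+4^\ell\widehat P(Y)^2\Bigr)\\
&+\Gamma\norm P\,V\cdot\bigl(Z\,(1-\lambda t)+Z^2(S_2-S_1)^2\bigr).
\end{align*}
For $t>0$, substituting $t=\pi\tau^{d-1}$ gives the identities
\begin{equation}\label{eq:scale}
S_2-S_1=\frac{2\pi y_1}\tau,\qquad\rho=\frac{\mu\tau}{2\pi},\qquad Y_D=\mu y_D,\qquad\text{where }\mu:=\kappa_0y_1^{d-2}.
\end{equation}
In particular, $Z\asymp B^2$ whenever $\mu\asymp1$. We claim that $P(z_1^2,\dots,z_k^2)=0$ has an integer solution if and only if
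\begin{equation}\label{eq:violation}
\exists\lambda\in[0,1]\ \exists t\ge0\ \bigl(H(t,\lambda)\le1\ \land\ \forall s\in[0,t]\ \Dom(s,\lambda)\bigr).
\end{equation}

\emph{From a violation to a solution.} Let $\lambda,t$ witness \eqref{eq:violation}, and put $\gamma=1-\lambda t\ge0$. All summands of $H$ are nonnegative, so each is at most $1$. In particular $Y_1\in[0.9,1.1]$, and so $t>0$. Since $Y_1=\kappa_0y_1^{d-1}$ with $d-1$ odd,
\[
y_1\in[0.89,1.12],\qquad\mu=\kappa_0^{1/(d-1)}Y_1^{(d-2)/(d-1)}\in[0.9,1.1].
\]
Using \eqref{eq:scale}, the other summands give
\[
\Bigl|\frac1d\sum_Dy_D-\frac12\Bigr|\le\frac16,\qquad|\widehat P(y)|\le\frac1{10},\qquad\gamma B^2+\frac{B^4}{\tau^2}=O(\eps),\quad\text{where }\eps:=\frac1{\Gamma\norm PV}.
\]
As $B\ge1$ and $\eps\le1/\Gamma$, a large $\Gamma$ makes $\gamma$ small and $t$ large. Lemma~\ref{lem:clock}(1) and then Lemma~\ref{lem:read} apply. Since $1/t\le1/\tau^2$, they provide $\eta\in L$ with
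\[
\eta=d/2+O(\eps),\qquad\eta_D-\eta_2=y_D+O(\eps).
\]
Averaging over $D$ gives $|\eta_2|\le\frac16+O(\eps)$. As $\eta_2\in\Z/\sqrt2$, it follows that $\eta_2=0$. The integer $\eta_1=y_1+O(\eps)$ must then be $1$. Within distance $1$ of $y$, the gradient of $\widehat P$ is $O(\norm PV)$. Hence
\[
|\widehat P((\eta_D)_D)|\le\tfrac1{10}+O(1/\Gamma)<1.
\]
The left side is $|P(z_1^2,\dots,z_k^2)|$ for integers $z_j$, so it is zero.

\emph{From a solution to a violation.} Let $z$ be a solution. In this part, constants may depend on $P$, $z$ and $\Gamma$. For small $\gamma>0$, apply Lemma~\ref{lem:pad} to $\eta^0=1+\sum_jz_j/\sqrt{D_j}$. The resulting $\eta$ has $\eta_1=1$, $\eta_2=0$ and $\widehat P((\eta_D)_D)=0$.

Keep $\gamma$ fixed for the moment. Dirichlet's theorem on simultaneous approximation, applied to the numbers $1/\log\nu_D$, gives a sequence of integers $q\to\infty$ and exponents $n_D$ with $\nu_D^{n_D}\sim e^q$ for all $D\ne1$. Put $v=\prod_{D\ne1}\nu_D^{n_D}$ and $t=2\pi v\eta/d$. Then $v\sim e^{(d-1)q}$, and $\sigma(v)\sim e^{-q}$ for $\sigma\ne\id$. By \eqref{eq:orth},
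\[
t-2\pi(v\eta)_D=-\frac{2\pi}d\sum_{\sigma\ne\id}\chi_D(\sigma)\sigma(v\eta)=O(\gamma^{-1/3}e^{-q}).
\]
For large $q$ it follows that $\xi(t)=v\eta$, that $\tau\asymp e^q$ and that $B=O(\gamma^{-1/3})$. Moreover, $\pi\beta_D^{n_D}/t$ tends to $d/(2\eta)$, which lies between $1/(1-\gamma)$ and $1/(1-2\gamma)$. So $t+1<\pi\beta_D^{n_D}\le(1+3\gamma)t$ for large $q$.

Now fix $q$ large in terms of $\gamma$. Lemma~\ref{lem:clock}(2) gives $\lambda$ that satisfies the domain on $[0,t]$ and has $1-\lambda t=O(\gamma)$. Lemma~\ref{lem:read} gives $y_D=\eta_D+O(\gamma^{2/3})$. By \eqref{eq:scale}, as $\gamma\to0$,
\[
\mu\to\kappa_0,\qquad Y_1\to\kappa_0,\qquad\frac1d\sum_DY_D\to\frac{\kappa_0}2,\qquad\widehat P(Y)\to0,\qquad V=O(1).
\]
Also $Z=O(\gamma^{-2/3})$, so $Z(1-\lambda t)=O(\gamma^{1/3})$. The term $Z^2(S_2-S_1)^2=O(\gamma^{-4/3}e^{-2q})$ is $O(\gamma)$ for large $q$. Thus $H(t,\lambda)\le100(0.01^2+0.005^2)+o(1)<1$, which proves \eqref{eq:violation}.

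\emph{Linearization.} Multiply the inequalities in $\Dom$ by their positive denominators. Each of them, and also $H>1$, then compares $f(s)+\lambda g(s)$ with $0$. Here $f,g$ are rational polynomials in $s$ and finitely many functions $\cos(\omega s)$ and $\sin(\omega s)/\omega$ with $\omega^2\in\Q_{>0}$. The frequencies and a bound on the degrees are independent of $e$.

Let $M(s)$ list all monomials in these functions up to that degree, including the monomial $1$. The product rule gives $M'=A_0M$ for a rational matrix $A_0$, and $M(0)$ is rational. The eigenvalues of $A_0$ are integer combinations of the numbers $i\omega$. Hence
\[
x(s)=e^{-s}\bigl(M(s),\lambda M(s)\bigr)
\]
solves $x'=Ax$ for the stable matrix $A=(A_0\oplus A_0)-I$. Its initial states form the segment $C=\{(M(0),\lambda M(0))\mid0\le\lambda\le1\}$.

Each expression $e^{-s}(f(s)+\lambda g(s))$ is a rational linear form in $x(s)$. So $\Dom$ becomes a polyhedral cone that is independent of $e$, and $H>1$ becomes $c_e^Tx>0$ with $c_e$ computable from $e$. The trajectories from $C$ are uniformly bounded. Intersecting the cone with a large cube therefore changes nothing and yields the polytope $Q$. The formula in the theorem is now the negation of \eqref{eq:violation}, and (D1) completes the proof.
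\end{proof}

The \emph{Continuous Skolem Problem} asks whether $c^Te^{At}x=0$ for some $t\ge0$, given rational $A,c,x$ \cite{bell}. The next proposition shows how little room there is to strengthen Theorem~\ref{thm:segment}. It is a direct consequence of known results and is proved in Appendix~\ref{app:proofs}.

\begin{proposition}[Decidable Cases]\label{prop:sharp}
Assume Schanuel's conjecture. Let $C,Q$ be polytopes and $O$ a rational open half-space.
\begin{enumerate}
\item Validity of \eqref{eq:safe} is decidable when $A$ has only real eigenvalues.
\item If the Continuous Skolem Problem is decidable, then so is validity of \eqref{eq:safe} when $C$ is a point.
\end{enumerate}
\end{proposition}

\section{Approximating Reachable Sets}\label{sec:universal}
The violations in Theorem~\ref{thm:segment} are exponentially small. One might therefore hope that numerical enclosures still converge to the reachable set, so that every system with a safety margin has a certificate. This section refutes that hope by an independent construction, whose notation is separate from that of Section~\ref{sec:segment}.

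A set is \emph{effectively open} if it is the union of an r.e.\ family of open rational boxes. For $d\ge1$, let $U_0,U_1,\dots$ be the standard enumeration of the effectively open subsets of $(0,1)^d$.

\begin{theorem}[Universality of Reachable Sets]\label{thm:universal}
Fix $d\ge1$ and a rational $\delta\in(0,1)$. There are an integer matrix $A$ with eigenvalues $0,1,\pm i$ and a computable sequence of polytopes $C_e$ such that the sets $\mathcal R_e=\Reach(A,C_e,\normi x\le1)$ satisfy
\[
\{(x_0,\dots,x_d)\mid x\in\mathcal R_e,\ x_0>\delta\}=\{(\lambda,\lambda y)\mid\delta<\lambda\le1,\ y\in U_e\}.
\]
Here $x_0,\dots,x_d$ are the first $d+1$ coordinates of $x$. Moreover, $0\le x_i\le x_0$ on $\mathcal R_e$ for $1\le i\le d$.
\end{theorem}

\begin{corollary}[Inapproximability]\label{cor:gap}
For every $e$, either $x_0\le\delta$ throughout $\mathcal R_e$, or $x_0=1$ somewhere on $\mathcal R_e$. No algorithm decides which case holds. No sound effective calculus proves
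\[
C_e(x)\rightarrow[x'=Ax\,\&\,\normi x\le1]\;x_0<1
\]
for all $e$ in the first case.
\end{corollary}

\begin{proof}
The first case holds if $U_e=\emptyset$, and the second holds otherwise. The set of $e$ with $U_e=\emptyset$ is not r.e.
\end{proof}

\begin{example}[A Noncomputable Bound]
Let $\Omega\in(\delta,1)$ be a noncomputable limit of a computable increasing sequence of rationals \cite{specker}. Take $d=1$ and $U_e=(0,\Omega)$. For this one rational system, the supremum of $x_1$ over the reachable set is exactly $\Omega$. The rational upper bounds on $x_1$ that a sound effective calculus proves form an r.e.\ set. If their infimum were $\Omega$, then $\Omega$ would be computable. So every such calculus, and likewise every sound enclosure algorithm, overestimates this system by a fixed positive amount however long it runs.
\end{example}

The construction first uses constraints that are imposed at discrete instants.

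\begin{definition}[Indexed Systems]
An \emph{indexed system} in real variables $v$ is a finite set of inequalities $F(m,v)\ge0$, where $F\in\Q[m,v]$ is affine in $v$. It \emph{holds up to $M$} if the inequalities hold for $m=0,\dots,M$. It \emph{holds} if they hold for all $m\in\N$.
\end{definition}

An integer $N$ will be represented by the point $[N]=(N,N^2)$ on a parabola. For a pair $p=(p_1,p_2)$, define the \emph{defect} $\df(p)=p_2-p_1^2$ and the expression
\[
\langle p;a,b\rangle=p_2-(a+b)p_1+ab=(p_1-a)(p_1-b)+\df(p),
\]
which is affine in $p$. The inequalities $\langle p;m,m+1\rangle\ge0$ say that $p$ lies on or above the polygon with vertices $[0],[1],[2],\dots$. If $p_1\ge0$ and the defect is small, then $p$ is close to a vertex. This way of forcing integrality is borrowed from Hatami and Norine \cite{hn}.

A small defect is not a convex condition and cannot be imposed directly. The key observation is that linear inequalities can pass it from one pair to another. Let $a,\sigma\in\Z[m]$, where $a(0)=0$ and both $\Delta(m):=a(m+1)-a(m)$ and $\sigma(m)$ are positive on $\N$. The indexed system $\Fold_{a,\sigma}(p,q)$ consists of
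\begin{gather*}
\sigma(m)^2q_2\le\langle p;a(m),a(m)\rangle,\qquad\sigma(m)^2q_2\le\langle p;a(m+1),a(m+1)\rangle,\\
\sigma(m)^2q_2-\sigma(m)\Delta(m)q_1\le\langle p;a(m),a(m+1)\rangle.
\end{gather*}
Intuitively, $q$ represents the distance from $p_1$ to the grid $a(\N)$, divided by $\sigma$.

\begin{lemma}[Folding]\label{lem:fold}\leavevmode
\begin{enumerate}
\item Let $\eps\ge0$ and $\df(p)\le\eps$. Suppose that the inequalities of $\Fold_{a,\sigma}(p,q)$ hold at an index $m$ with $a(m)\le p_1\le a(m+1)$. Then
\[
\df(q)\le\eps/\sigma(m)^2,\qquad q_2\le(\Delta(m)^2/4+\eps)/\sigma(m)^2 .
\]
\item If $T\in\N$ has distance $N$ from $a(\N)$, then $\Fold_{a,1}([T],[N])$ holds.
\item If $N,\mu\in\N$, $\mu\ge3N$ and $T=\mu^3+(\mu+1)N$, then $\Fold_{m^3,m+1}([T],[N])$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\theta\le\Delta/2$ be the distance from $p_1$ to the nearer of $a(m)$ and $a(m+1)$. Put $W=\sigma^2q_2-\eps$. The inequalities give
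\[
W\le\theta^2,\qquad\Delta\sigma q_1\ge W+\theta(\Delta-\theta).
\]
The first yields the bound on $q_2$. If $W\le0$, then $\sigma^2\df(q)\le\sigma^2q_2\le\eps$. Otherwise $\sqrt W\le\theta\le\Delta/2$, so $\theta(\Delta-\theta)\ge\sqrt W(\Delta-\sqrt W)$. The second inequality then gives $\sigma q_1\ge\sqrt W$, and again $\sigma^2\df(q)\le\eps$.

For (2) and (3), it suffices to check two conditions for each $m$. Both $a(m)$ and $a(m+1)$ must have distance at least $\sigma(m)N$ from $T$. If $a(m)<T<a(m+1)$, one of these distances must equal $\sigma(m)N$. Indeed, the first two inequalities of $\Fold$ are then immediate. The third is an equality when $a(m)<T<a(m+1)$, and otherwise its right side is at least $\sigma(m)^2N^2$.

In (2) both conditions are clear. In (3) we have $T-m^3\ge(\mu+1)N$ for $m\le\mu$, with equality at $m=\mu$. For $m>\mu$ we have
\[
m^3-T\ge m^3-(m-1)^3-mN\ge m^2-mN\ge(m+1)N .
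\]
Both conditions follow.
\end{proof}

Repeated folding unpacks one integer into a whole Diophantine witness.

\begin{lemma}[Convex Encoding]\label{lem:encode}
For every sufficiently large integer $T_0$, there is a computable sequence of indexed systems $\mathcal L_e$ with the following properties. The systems differ only in constant terms, their variables include a pair $p$ and a vector $y\in\R^d$, and they contain the inequality $p_1\ge T_0$.
\begin{enumerate}
\item If $\mathcal L_e$ holds up to some $M\ge p_1/10$ and $\df(p)\le1/\delta$, then $y\in U_e$.
\item If $y\in U_e$, then $\mathcal L_e$ holds with $p=[T]$ for arbitrarily large $T\in\N$, with values of the other variables that do not depend on $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the set of $(e,b,a_1,\dots,a_d)\in\N^{d+2}$ such that $b\ge1$ and the closed cube $\{y\mid\normi{by-a}\le2\}$ is contained in $U_e$. By compactness, $W$ is r.e. Let $E$ be a system of equations in $z_1,\dots,z_k$ that defines $W$ as in (D2). The system $\mathcal L_e$ uses additional pairs $c^{(1)},\dots,c^{(k+1)}$ and $q^{(1)},\dots,q^{(k)}$, and consists of:
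\begin{itemize}
\item[(a)] $p_1\ge T_0$ and $\Fold_{m^3,m+1}(p,c^{(1)})$;
\item[(b)] $\Fold_{m^2,1}(c^{(j)},q^{(j)})$ and $\Fold_{m^2+m,1}(c^{(j)},c^{(j+1)})$ for $1\le j\le k$;
\item[(c)] $w_1\ge0$, $\langle w;m,m+1\rangle\ge0$ and $w_2\le c^{(1)}_2$ for each additional pair $w$;
\item[(d)] $q^{(1)}_1=e$, and the equations $E$ with $z_j$ replaced by $q_1^{(j)}$ and $z_j^2$ by $q_2^{(j)}$;
\item[(e)] $0\le y_i\le1$ and $|my_i-q_1^{(i+2)}|\le1+\langle q^{(2)};m,m\rangle$ for $1\le i\le d$.
\end{itemize}

For (1), let $\mu=\lfloor p_1^{1/3}\rfloor$ and $\eps=1/(\delta(\mu+1)^2)$. Taking $T_0$ large makes $\mu$ large, uniformly in $e$. Lemma~\ref{lem:fold}(1), applied to (a) at the index $\mu\le M$, gives
\[
\df(c^{(1)})\le\eps,\qquad c_2^{(1)}\le3(\mu+1)^2\le M .
\]
By (c) at $m=0$, every additional pair satisfies $0\le w_1\le w_2\le3(\mu+1)^2$. For each of the grids $m$, $m^2$ and $m^2+m$, the number $w_1$ therefore lies in a cell of index at most $M$. Induction along (b) now gives $\df(w)\le\eps$ for all additional pairs.

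Let $w=q^{(j)}$, let $z_j\in\N$ be nearest to $w_1$, and put $\theta=|w_1-z_j|$. By (c) at $m=\lfloor w_1\rfloor$, we have $\theta(1-\theta)\le\df(w)\le\eps$. Hence $\theta\le2\eps$ and $\df(w)\ge0$, so $w_1\le\sqrt{w_2}\le2(\mu+1)$. It follows that
\[
|w_1-z_j|\le2\eps,\qquad|w_2-z_j^2|\le\eps+2\eps(2w_1+1)=O(1/\mu).
\]
By (d), the integer vector $z$ satisfies $z_1=e$ and the equations $E$ up to errors $O(1/\mu)$. These errors are integers, so they vanish. Thus $(e,b,a):=(z_1,\dots,z_{d+2})\in W$. Finally $b\le2\mu+3\le M$, and (e) at $m=b$ gives $|by_i-a_i|\le1+O(\eps)\le2$. Hence $y\in U_e$.

For (2), choose $b$ so large that the closed cube of radius $3/b$ around $y$ lies in $U_e$, and put $a_i=\lfloor by_i\rfloor$. Then $(e,b,a)\in W$. Extend this tuple to a solution $z$ of $E$, and define
\[
N_{k+1}=0,\qquad N_j=(z_j+N_{j+1})^2+z_j .
\]
With $u=z_j+N_{j+1}$, we have $N_j=u^2+z_j=u^2+u-N_{j+1}$. So $N_j$ has distance $z_j$ from the squares and distance $N_{j+1}$ from the numbers $m^2+m$.

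Put $c^{(j)}=[N_j]$, $q^{(j)}=[z_j]$ and $T=\mu^3+(\mu+1)N_1$ for any large $\mu$. Lemma~\ref{lem:fold} gives (a) and (b). Condition (c) holds because $N_1$ is the largest of the integers represented by additional pairs, and (d) holds by the choice of $z$. For (e), note that $|my_i-a_i|\le1+|m-b|\le1+(m-b)^2$.
\end{proof}

A unit oscillator marks the times $\pi,3\pi,5\pi,\dots$ instead of the integers. The next lemma moves an indexed system to those times while keeping its coefficients rational. Its proof is in Appendix~\ref{app:proofs}.

\begin{lemma}[Sampling]\label{lem:sample}
From an indexed system $\mathcal L$ in variables $v$, of degree at most $\ell$ in $m$, one can compute finitely many polynomials $F\in\Q[s,v,\tilde v]$, affine in $(v,\tilde v)$, with the following properties. Their number and a bound on their degrees depend only on $\ell$ and the number of inequalities in $\mathcal L$.
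\begin{enumerate}
\item If all $F$ are nonnegative at $s=(2m+1)\pi$ for $m=0,\dots,M$, then $\mathcal L$ holds up to $M$.
\item If $\mathcal L$ holds at $v$, then there is $\tilde v$ with $\normi{\tilde v}=O(1+\normi v)$ such that all $F$ are nonnegative at every $s=(2m+1)\pi$, $m\in\N$. The implied constant depends on $\mathcal L$.
\end{enumerate}
\end{lemma}

The one nonconvex hypothesis left is the bound on $\df(p)$ in Lemma~\ref{lem:encode}. An exponentially growing Jordan block supplies it. The bound only has to be a constant, and this is what produces the margin.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Apply Lemma~\ref{lem:sample} to $\mathcal L_e$. From now on, let $v$ denote all variables of the resulting polynomials $F(s,v)$, and let $\ell$ bound their degrees in $s$. The initial state will depend affinely on parameters $(\zeta,X,K)$, where $X$ stands for $\zeta v$. The parameters range over the polytope
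\[
\normi X\le1,\qquad0\le K\le1,\qquad0\le X_{y_i}\le\zeta\le\delta/100\quad(1\le i\le d).
\]
The first coordinates of the state at time $s$ are
\[
x_0=\zeta e^s,\quad x_i=X_{y_i}e^s,\quad u_1=(X_{p_1}-s\zeta)e^s,\quad u_2=(X_{p_2}-2sX_{p_1}+s^2\zeta)e^s .
\]
They satisfy $x_0'=x_0$, $x_i'=x_i$, $u_1'=u_1-x_0$ and $u_2'=u_2-2u_1$. Also $0\le x_i\le x_0$.

For each $F$, let $f(s)$ be the linear form in $(\zeta,X)$ that equals $\zeta F(s,X/\zeta)$ when $\zeta\ne0$. Put
\[
g(s)=f(s)+f'(s)\sin s,\qquad G(s)=g(s)+K(1+\cos s).
\]
At odd multiples of $\pi$ we have $G=g=f$ and $g'=0$. The function $1-G$ is annihilated by $(\partial_s^3+\partial_s)^{\ell+1}$. Its derivatives of orders $0,\dots,3\ell+2$ therefore solve a linear ODE with an integer companion matrix whose eigenvalues are $0,\pm i$. Add one such block to the state for each $F$.

This defines $A$, independently of $e$. The initial state is a rational affine function of $(\zeta,X,K)$. Let $C_e$ be the image of the parameter polytope under this function.

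\emph{Inclusion from left to right.} Suppose that a trajectory stays in the cube on $[0,t]$ and has $x_0(t)>\delta$. Then $\zeta>0$ and $t>\log100>\pi$. Put $v=X/\zeta$, and let $M$ be the largest integer with $(2M+1)\pi\le t$. The domain gives $1-G\le1$, so $f\ge0$ at the odd multiples of $\pi$ in $[0,t]$. By Lemma~\ref{lem:sample}, $\mathcal L_e$ holds up to $M$. In particular $p_1\ge T_0$. At time $t$, the domain also gives
\[
x_0(t)\,(p_1-t)=u_1(t)\le1,\qquad x_0(t)\bigl((p_1-t)^2+\df(p)\bigr)=u_2(t)\le1 .
\]
Hence $t\ge p_1-1/\delta$ and $\df(p)\le1/\delta$. For large $T_0$ we get $M>(t-3\pi)/2\pi\ge p_1/10$. Lemma~\ref{lem:encode}(1) yields $y\in U_e$. Since $x_i(t)=x_0(t)y_i$ and $x_0(t)\le1$, the inclusion follows.

\emph{Inclusion from right to left.} Let $y\in U_e$. Lemmas~\ref{lem:encode}(2) and~\ref{lem:sample}(2) give, for arbitrarily large $T$, a vector $v$ with this $y$, with $p=[T]$ and with $\normi v=O(T^2)$, such that every $F(s,v)$ is nonnegative at all positive odd multiples of $\pi$. Put $\zeta=e^{-T}$ and $X=\zeta v$. Let $K$ be $\pi^2/4$ times the maximum of $|g''|$ over $[0,T+\pi]$ and over all blocks. Then $K\le T^{O(1)}e^{-T}$, so the parameters lie in the polytope for large $T$.

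Every $s\in[0,T]$ is within distance $\pi$ of a positive odd multiple $s_*$ of $\pi$. Since $g(s_*)\ge0$ and $g'(s_*)=0$, Taylor's theorem gives
\[
g(s)\ge-\frac{2K}{\pi^2}(s-s_*)^2\ge-K(1+\cos s).
\]
Thus $G\ge0$ on $[0,T]$. On this interval, $G$ and its derivatives of order at most $3\ell+2$ are bounded in absolute value by $T^{O(1)}e^{-T}$. For large $T$, all companion blocks therefore stay in the cube. The remaining coordinates are $x_i=y_ix_0$ and
\[
(x_0,u_1,u_2)=e^{-(T-s)}\bigl(1,\ T-s,\ (T-s)^2\bigr),
\]
which lie in $[0,1]$ for $0\le s\le T$. The trajectory thus stays in the cube until time $T$. Its first $d+1$ coordinates pass through $(\lambda,\lambda y)$ for every $\lambda\in(\delta,1]$.
\end{proof}

\section{Related Work}
\noindent\textbf{Axiomatization of Differential Equations.}
Completeness of \dL{} is known for semialgebraic invariants \cite{pt20}, for open properties of compact initial value problems \cite{pq25}, and for robust safety on bounded time horizons \cite{pq26}. The starting point of this article is the linear completeness theorem of Qian and Platzer \cite{qp26}. General \dL{} has long been known to be incomplete because it defines the integers \cite{platzer08}. That argument uses several modalities and nonlinear arithmetic, whereas the formulas here have one modality and convex linear data. Ratschan \cite{ratschan} obtains safety certificates for systems that remain safe under perturbations of the vector field. Corollary~\ref{cor:gap} shows that a margin in the postcondition cannot replace such a hypothesis. Monniaux \cite{monniaux} proves that the existence of polyhedral invariants is undecidable for discrete programs with linear arithmetic.

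\smallskip
\noindent\textbf{Linear Differential Equations.}
Reachability is decidable for certain spectral classes of linear ODEs \cite{lpy}. It is also decidable whether some trajectory stays in a given polytope forever \cite{escape}. The Continuous Skolem Problem is NP-hard \cite{bell}. Its bounded version is decidable under Schanuel's conjecture, and its unbounded version is hard for open problems in Diophantine approximation \cite{chonev}. The test function in Lemma~\ref{lem:pell} is modeled on those hardness proofs.

Undecidability results for linear dynamics have relied on additional features, such as switching between modes \cite{amp,hkpv}, products of several matrix exponentials \cite{matexp}, or control inputs from nonconvex sets \cite{lti}. The closest result is that of Karimov, Kelmendi, Ouaknine and Worrell \cite{kkow}. They show that it is undecidable whether some discrete linear orbit from a given semialgebraic set hits a hyperplane nine times. Their Diophantine equation is part of the nonlinear description of the initial set, an option that a segment or a polytope does not offer. Collins \cite{collins} shows that reachable sets of general nonlinear systems cannot be computed from approximations to their data. Theorem~\ref{thm:universal} concerns linear systems that are given exactly.

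\smallskip
\noindent\textbf{Diophantine Encodings.}
Encoding integer solutions by real near-solutions goes back to Richardson \cite{richardson}, and Laczkovich \cite{laczkovich} removed the constant $\pi$ from such encodings. Their one-variable constructions use nonlinear phases, such as $\sin(t\sin t^n)$, which linear ODEs with constant coefficients cannot produce. Describing simultaneous approximations to a basis of a number field by means of units is classical \cite{csd,peck}, and it underlies Lemmas~\ref{lem:read} and~\ref{lem:pad}. The polygon inscribed in a convex curve in Section~\ref{sec:universal} comes from \cite{hn}. The additional mechanisms here are the clock of Lemma~\ref{lem:clock}, which locates a unit using one real parameter, and the passage from a constant bound on a defect to exact arithmetic in Lemma~\ref{lem:encode}.

\section{Conclusion}
The time bound in the completeness theorems for open safety cannot be exchanged for a bound on the state, even for one rational linear ODE with convex constraints. Exact safety is undecidable from a line segment of initial states. From a polytope, the reachable set cannot be approximated, and no sound effective calculus certifies all systems that have a large margin. The matrices constructed here are large and not diagonalizable. It remains open how small their dimension can be, whether diagonalizable systems behave better, and whether safety is decidable without an evolution domain.

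\appendix
\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:pell}]
Put $E(s)=s^2(2-\cos s-\cos(s/\sqrt\Delta))$ and $E_0=2\pi^4/(1+\Delta)$. Choose a rational $c$ with $0.8\sqrt\Delta<cE_0<0.9\sqrt\Delta$.

For large $s$, choose positive integers $x,y$ such that $\alpha_1=s-2\pi x$ and $\alpha_2=s/\sqrt\Delta-2\pi y$ lie in $[-\pi,\pi]$. Put $N=x^2-\Delta y^2$. Since $x+y\sqrt\Delta=s/\pi+O(1)$,
\[
s(\sqrt\Delta\,\alpha_2-\alpha_1)=2\pi s\,(x-y\sqrt\Delta)=2\pi^2N\,(1+o(1))
\]
as $s\to\infty$. If $E(s)=O(1)$, then $\alpha_1,\alpha_2=O(1/s)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
E(s)=(1+o(1))\,\frac{s^2(\alpha_1^2+\alpha_2^2)}2\ \ge\ (1+o(1))\,E_0N^2 .
\end{equation}

For (1), the bound $w(s)\le3\sqrt\Delta$ thus forces $N^2<4$. We have $N\ne0$ because $\Delta$ is not a square, and $N\ne-1$ because $\Delta\equiv0$ or $3\pmod4$. So $N=1$. The fundamental solution of $x^2-\Delta y^2=1$ is $(a,1)$. Hence $x+y\sqrt\Delta=\beta^j$ for some $j$, and $s=2\pi x+o(1)=\pi\beta^j+o(1)$.

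For (2), write $\beta^j=x+y\sqrt\Delta$ and choose $s$ with $\alpha_2=-\sqrt\Delta\,\alpha_1$. Then $\alpha_1,\alpha_2=O(\beta^{-j})$ and $s=\pi\beta^j+o(1)$, and the Cauchy--Schwarz inequality used in \eqref{eq:cs} is an equality. So $w(s)=cE_0+o(1)<\sqrt\Delta$ for large $j$. On the other hand, $w(s+\frac12)\to\infty$ as $j\to\infty$. The intermediate value theorem gives the required time.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Under Schanuel's conjecture, the first-order theory of the ordered real field with the exponential function and with sine and cosine restricted to a bounded interval is decidable \cite{mw,macintyre}.

If $A$ has real eigenvalues, the entries of $e^{At}$ are sums of terms $at^je^{bt}$ with $a,b$ real algebraic. Validity of \eqref{eq:safe} is then a sentence of this theory, which proves (1).

For (2), let $C=\{x\}$, write $O$ as $c^Tx>b$, and put $f(t)=c^Te^{At}x-b$. If $f(0)\le0$, the formula is valid exactly when $x\notin Q$. Otherwise, ask whether $f$ has a zero on $[0,\infty)$. After adding a constant coordinate, this is an instance of the Continuous Skolem Problem. If there is no zero, the formula is valid. If there is one, use the decidable theory to find an integer $T$ such that $[0,T]$ contains a zero. The formula is invalid exactly when the trajectory stays in $Q$ up to the first zero of $f$. This statement concerns only $[0,T]$, so it is again a sentence of the theory.
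\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
For variables $g,g^+$, consider the inequalities
\begin{equation}\label{eq:pi}
sg-g^+\ge0,\qquad(4-s)(g^+-sg)\ge0 .
\end{equation}
At $s=\pi$ they force $g^+=\pi g$. Conversely, if $g\ge0$ and $g^+=\pi g$, then they hold at $s=\pi$ and at all $s\ge3\pi$.

Write each inequality of $\mathcal L$ as $\sum_{j=0}^\ell b_j(v)(2m+1)^j\ge0$ with rational affine functions $b_j$. Introduce variables $g_{j,i}$ and $h_{j,i}$ for $0\le i,j\le\ell$. Impose $g_{j,0}-h_{j,0}=b_j(v)$, and impose \eqref{eq:pi} on the pairs $(g_{j,i},g_{j,i+1})$ and $(h_{j,i},h_{j,i+1})$ for $i<\ell$. Replace the original inequality by
\[
\sum_{j=0}^\ell(g_{j,\ell-j}-h_{j,\ell-j})\,s^j\ge0 .
\]
If the added constraints hold at $s=\pi$, then at $s=(2m+1)\pi$ the left side is $\pi^\ell$ times the original left side at $m$. This proves (1). For (2), let $g_{j,i}$ and $h_{j,i}$ be $\pi^i$ times the positive and the negative part of $b_j(v)$, respectively.
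\end{proof}

\end{document}
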